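\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=26mm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Upper bounds for Borsuk numbers from\\ two contact points and Gaussian local maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Borsuk numbers satisfy
\[
 b(5)\le11,\qquad b(6)\le19,\qquad b(7)\le35,\qquad b(8)\le47,\qquad b(9)\le97 .
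\]
The previous bounds, due to Tolmachev (November 2026), were $12$, $31$, $45$,
$89$ and $157$, and we improve his estimates in every dimension $n\ge5$. The
proofs are analytic. The main step is that two contact points of the
circumscribed ball remove two dimensions from the problem, where Lassak's lens
removes one.

We also prove that $b(n)\le1.16^n$ for all sufficiently large $n$. This improves
the base $\sqrt{3/2}$ of Schramm and of Bourgain and Lindenstrauss, and the base
$1.166374$ reported in October 2026. It follows that $b(n)$ is exponentially
smaller than the number of balls of diameter one that may be needed to cover a
set of diameter one.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 52C17; Secondary 52A23.

\noindent\textbf{Keywords.} Borsuk's problem, contact points, spherical
coverings, Hermite expansion.

\section{Introduction}

The Borsuk number $b(n)$ is the smallest $k$ such that each bounded subset of
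$\R^n$ with at least two points is a union of $k$ sets of strictly smaller
diameter. Passing to the closure does not change a diameter, so only compact
sets need to be considered.

\subsection{Background}

Borsuk~\cite{Borsuk} asked in 1933 whether $b(n)=n+1$. This holds for $n\le3$.
Kahn and Kalai~\cite{KK} disproved it in high dimensions in 1993, and a
counterexample in dimension nine appeared in September 2026~\cite{OpenAI}. The
known lower bounds grow exponentially in $\sqrt n$; see~\cite{Glazyrin}.

In small dimensions, Lassak's estimate $b(n)\le2^{n-1}+1$ of 1982~\cite{Lassak}
stood until 2026. For $n=4$ it was lowered to $8$ by Tolmachev and
Voronov~\cite{TV}, to $7$ by Arman, Bondarenko, Prymak and
Radchenko~\cite{ABPR}, and to $6$ by Chalmers~\cite{Chalmers} and
Tolmachev~\cite{T}. The paper~\cite{T} is our starting point. It gives a
computer-assisted proof of $b(5)\le12$, the other values listed in
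Table~\ref{tab:bounds}, and
\begin{equation}\label{eq:T}
 b(n)\le1+2^{n-1}\left(\tfrac{39}{64}\right)^{\lfloor(n-1)/8\rfloor}
 \qquad(n\ge9).
\end{equation}

In high dimensions, Schramm (1988)~\cite{Schramm} and Bourgain and Lindenstrauss
(1991)~\cite{BL} obtained $\limsup b(n)^{1/n}\le\sqrt{3/2}$. Two notes of
October 2026 report the bases $1.223046\ldots$~\cite{Notes1} and
$1.166374$~\cite{Notes2}. We quote these values from~\cite{Glazyrin} and have
not been able to compare the methods of the notes with ours. Bourgain and
Lindenstrauss in fact estimated Gr\"unbaum's number $g_n$, the least number of
balls of diameter one that suffice to cover any set of diameter one in $\R^n$.
Coverings by balls have a known limit: by~\cite[Theorem~1]{ABPRsym},
\begin{equation}\label{eq:grunbaum}
 \liminf_{n\to\infty}g_n^{1/n}\ge1.160235\ldots
\end{equation}

\subsection{Main results}

\begin{mainthm}[dimensions five to eight]\label{thm:small}
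$b(5)\le11$, $b(6)\le19$, $b(7)\le35$ and $b(8)\le47$.
\end{mainthm}

\begin{mainthm}[explicit bounds for $n\ge9$]\label{thm:middle}
For $9\le n\le19$ the bounds of Table~\ref{tab:bounds} hold. For every $n\ge9$,
\begin{equation}\label{eq:general}
 b(n)\le1+2^{n-1}\left(\tfrac9{16}\right)^{\lfloor(n-1)/8\rfloor}.
\end{equation}
\end{mainthm}

\begin{mainthm}[large dimensions]\label{thm:large}
$b(n)\le1.16^n$ for all sufficiently large $n$.
\end{mainthm}

By Theorem~\ref{thm:large} and~\eqref{eq:grunbaum}, the ratio $g_n/b(n)$ grows
exponentially. In particular, Theorem~\ref{thm:large} cannot be obtained from
coverings by balls of diameter one. We do not improve the bound $b(4)\le6$.

\begin{table}[ht]
\centering
\caption{Previous and new upper bounds for $b(n)$. The previous values are all
from~\cite{T}.}\label{tab:bounds}
\medskip
\begin{tabular}{@{}rrr@{\qquad}rrr@{\qquad}rrr@{}}
\toprule
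$n$&Previous&New&$n$&Previous&New&$n$&Previous&New\\\midrule
5&12&11&10&289&165&15&7745&3727\\
6&31&19&11&625&297&16&13729&7085\\
7&45&35&12&1245&617&17&24337&12483\\
8&89&47&13&2313&1145&18&48673&23237\\
9&157&97&14&4977&2133&19&97345&43207\\\bottomrule
\end{tabular}
\end{table}

\subsection{Methods}

Lassak takes one contact point of the circumscribed ball, removes a cap around
it, and divides the rest by the orthants of $\R^{n-1}$. In~\cite{T} the orthants
are replaced by more economical cones. The idea of keeping several contact points
comes from~\cite{ABPR}; there and in~\cite{T} it leads to a computation. We keep
two contact points and remove three caps whose axes lie in their plane. A planar
inequality then shows that the rest can be divided by cones in $\R^{n-2}$ of
angular diameter at most $\pi/2$. The inequality has a case of equality, which
we eliminate by a generic rotation of the cones. We also modify the half-cube
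covering of~\cite{T} so that its sets have angular diameter at most $\pi/2$.

For Theorem~\ref{thm:large} we join nearly diametral pairs by edges and take the
local maxima of a random linear function. This is Schramm's illumination by
random directions~\cite{Schramm}, in a Gaussian form close to the rounding
in~\cite{KMS}. We add to the linear function a fixed potential, chosen as in
optimal transport, so that the highest neighbour of a uniform vertex is again
uniform. This yields two inequalities that limit how high that neighbour can be.
A nonlinear change of measure turns them into a lower bound for the number of
local maxima.

\subsection{Structure of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:spheres} provide the tools for
Theorems~\ref{thm:small} and~\ref{thm:middle}, which are proved in
Sections~\ref{sec:two} and~\ref{sec:middle}. Section~\ref{sec:large} proves
Theorem~\ref{thm:large} and does not depend on the earlier sections.
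Section~\ref{sec:remarks} describes what remains open.

\section{Notation and common facts}\label{sec:prelim}

As in~\cite{T}, for $0\le\mu\le1$ we denote by $K(m,\mu)$ the minimal size of a
covering of $S^{m-1}$ by closed sets within each of which all inner products are
at least $-\mu$. Thus $K(m,0)\le2^m$ and $K(m,1)=1$. We write $\cone C$ for the
set of nonnegative multiples of points of $C$.

In Sections~\ref{sec:prelim}--\ref{sec:middle}, $X\subset\R^n$ is a compact set
whose smallest enclosing ball is the unit ball centred at $0$. Define $\rho$,
$t$ and $\sigma$ by
\[
 (\diam X)^2=2+2\rho,\qquad t=\sqrt{\frac{1-\rho}2},\qquad
 \sigma(x)=\frac{1-|x|^2}2 .
\]
For $x,y\in X$ we have $\sigma(x)\ge0$ and
\begin{equation}\label{eq:M}
 M(x,y):=\frac{(\diam X)^2-|x-y|^2}2=\rho+\sigma(x)+\sigma(y)+\ip xy\ge0 .
\end{equation}
A closed subset of $X$ has smaller diameter than $X$ exactly when $M$ is positive
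on all its pairs. We call such a subset \emph{small}.

\begin{lemma}\label{lem:contacts}
There are unit vectors $p,q\in X$ with $-\rho\le\ip pq\le-1/n$. In particular
$1/n\le\rho\le1$.
\end{lemma}

\begin{proof}
The centre of the smallest enclosing ball is a convex combination of at most
$n+1$ contact points (see~\cite[Section~2]{ABPR}), say $0=\sum\lambda_ip_i$ with
$\lambda_1\ge1/(n+1)$. Multiplying by $p_1$, we find $j$ with
$\ip{p_1}{p_j}\le-\lambda_1/(1-\lambda_1)\le-1/n$. The lower bound
is~\eqref{eq:M}.
\end{proof}

\begin{lemma}[caps]\label{lem:caps}
Let $|v|=1$, $\vartheta>0$ and $\vartheta^2>(\mu-\rho)/(1+\mu)$. Then
$\{x\in X:\ip xv\ge\vartheta\}$ is covered by $K(n-1,\mu)$ small sets. In
particular, it is small if $\vartheta>t$.
\end{lemma}

\begin{proof}
Divide $v^\perp$ into the cones over a covering that attains $K(n-1,\mu)$. If two
points of the cap project into the same cone, then
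$M\ge\rho+\vartheta^2-\mu(1-\vartheta^2)>0$. For the last assertion take $\mu=1$.
\end{proof}

\section{Coverings of spheres}\label{sec:spheres}

\subsection{Products and simplices}

The first inequality below is~\cite[Lemma~3.2]{T}. The second comes from the
classical simplicial partition of the sphere~\cite{Hadwiger}.

\begin{lemma}\label{lem:product}
$K(m+m',\mu)\le K(m,\mu)K(m',\mu)$, and $K(m,\mu)\le m+1$ if $\mu\ge m/(m+2)$.
\end{lemma}

\begin{proof}
If unit vectors $(x,x')$ and $(y,y')$ lie in the same product of two cones, their
inner product is at least $-\mu(|x||y|+|x'||y'|)\ge-\mu$.

Next identify $\R^m$ with the hyperplane $x_0+\dots+x_m=0$ and classify points by
the position of a largest coordinate. Let $x,y$ be unit vectors with largest
coordinates $x_0,y_0$, and let $\ip xy=-\gamma$. Then
$0\le\sum_j(x_0-x_j)(y_0-y_j)=(m+1)x_0y_0-\gamma$. Hence
\[
 2-2\gamma=|x+y|^2\ge\tfrac{m+1}m(x_0+y_0)^2\ge\tfrac{4\gamma}m ,
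\]
that is, $\gamma\le m/(m+2)$.
\end{proof}

\subsection{The half-cube covering}

The next covering is modelled on~\cite[Section~5.1]{T}, and the estimates for $D$
below are variants of~\cite[Lemmas~3.8 and~3.9]{T}. The gain comes from moving
the walls between the two kinds of sets.

\begin{proposition}\label{prop:half}
$K(m,0)\le2^{m-1}+2m$ for $m\ge6$.
\end{proposition}

\begin{proof}
Put $k=m-2$. Let $D\subset\R^m$ consist of the vectors of the following two types:
\begin{itemize}
\item[(a)] $0\le x_j\le\sum_{l\ne j}x_l$ for all $j$;
\item[(b)] $x_i=-u<0$ for some $i$, and
$u\le x_j\le\sum_{l\ne i,j}x_l-ku/2$ for all $j\ne i$.
\end{itemize}
We claim that $\ip xy\ge0$ for $x,y\in D$. This is clear if both vectors are of
type~(a), or if both are negative in the same position. If $x_i=-u<0$ and $y$ is
of type~(a), then $\ip xy\ge u(\sum_{l\ne i}y_l-y_i)\ge0$. Finally let
$x_i=-u<0$ and $y_j=-v<0$ with $i\ne j$. Since $x_ly_l\ge vx_l+uy_l-uv$ for
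$l\ne i,j$,
\[
 \ip xy\ge v\Bigl(\sum_{l\ne i,j}x_l-\frac{ku}2-x_j\Bigr)
 +u\Bigl(\sum_{l\ne i,j}y_l-\frac{kv}2-y_i\Bigr)\ge0 .
\]

Let $P_j$ be the convex cone generated by the vectors $e_j\pm e_l$ ($l\ne j$) and
$e_j+\frac2k\epsilon$, where $\epsilon_j=0$ and the other coordinates of
$\epsilon$ are $\pm1$ with an odd number of minus signs. These generators have
nonnegative inner products. The only nontrivial case is
$1+4\ip\epsilon{\epsilon'}/k^2\ge0$. For $m\ge7$ it follows from
$k^2\ge4(m-1)$. For $m=6$ the vectors $\epsilon,\epsilon'$ differ in an even
number of their five nonzero coordinates, so $\ip\epsilon{\epsilon'}\ge-3$.

Under changes of an even number of signs, $\overline D$ has at most $2^{m-1}$
images and the cones $P_j$ have $2m$ images in all. It suffices to show that
these closed sets contain every $x$ without zero coordinates. After such a sign
change, either $x$ is positive, or its only negative coordinate $x_i=-u$ has the
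least absolute value. Suppose that $x\notin D$. In the first case
$x_j>\sum_{l\ne j}x_l$ for some $j$, and $x\in P_j$. In the second case
$x_j>\sum_{l\ne i,j}x_l-ku/2$ for some $j\ne i$. Let $\epsilon$ have its only
minus sign in position $i$. Then
\[
 x-\frac{ku}2\Bigl(e_j+\frac2k\epsilon\Bigr)-\sum_{l\ne i,j}(x_l-u)(e_j+e_l)
\]
is a positive multiple of $e_j$, and again $x\in P_j$.
\end{proof}

\subsection{Generic rotations}

\begin{lemma}\label{lem:rotate}
Let $m\ge2$, and let $P,Q\subset S^{m-1}$ satisfy $\ip xy\ge0$ for all $x\in P$,
$y\in Q$. Let $C_1,\dots,C_k\subset S^{m-1}$, and suppose that the inner products
within each $C_i$ are nonnegative. Then there is an orthogonal map $O$ such that
$\ip xy>0$ whenever $x\in P$ and $y\in Q$ belong to the same set $OC_i$.
\end{lemma}

\begin{proof}
Let $T(P,Q)$ be the set of orthogonal pairs in $P\times Q$. We bound its size by
Minty's device~\cite{Minty} of passing to differences. For
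$(x,y),(x',y')\in T(P,Q)$ and $\alpha,\beta,\alpha',\beta'\in[1,2]$,
\begin{align*}
 |(\alpha x-\beta y)-(\alpha'x'-\beta'y')|^2
 &\ge|\alpha x-\alpha'x'|^2+|\beta y-\beta'y'|^2\\
 &\ge|x-x'|^2+|y-y'|^2+(\alpha-\alpha')^2+(\beta-\beta')^2,
\end{align*}
because the mixed term equals
$2\alpha\beta'\ip x{y'}+2\alpha'\beta\ip{x'}y\ge0$. So $J$ $\delta$-separated
pairs in $T(P,Q)$ produce at least $J\delta^{-2}$ $\delta$-separated points in a
ball of radius $3$ in $\R^m$. Hence $T(P,Q)$ has a $\delta$-net of size at most
$c_m\delta^{2-m}$. The same applies to each $T(C_i,C_i)$.

The orthogonal group acts transitively and isometrically on the manifold of
orthonormal pairs, which has dimension $2m-3$. A Haar-random $O$ therefore moves
a given pair to within $2\delta$ of another given pair with probability at most
$c_m'\delta^{2m-3}$. Consequently $T(P,Q)$ is disjoint from all $T(OC_i,OC_i)$
outside an event of probability at most
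$kc_m^2c_m'\delta^{2(2-m)+2m-3}=kc_m^2c_m'\delta$. This is less than one for
small $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}: two contact points}\label{sec:two}

Throughout this section $(N,\mu)$ is one of the pairs
\[
 (8,1),\qquad(11,\tfrac56),\qquad(15,\tfrac34),\qquad(19,\tfrac23).
\]

\begin{proposition}[two-contact reduction]\label{prop:two}
If $4\le n\le N$, then
\[
 b(n)\le K(n-2,0)+2K(n-1,\mu)+1 .
\]
\end{proposition}

\subsection{A planar inequality}

In this subsection $0<\rho\le1/2$, so that $1/2\le t<1/\sqrt2$, and
$t\le c\le\sqrt{(N-1)/(2N)}$. Put
\[
 s=\sqrt{1-c^2},\qquad\Delta=s+\sqrt3\,c,\qquad\Gamma=c+\sqrt3\,s,\qquad
 \vartheta_0=\sqrt{\frac{\mu-\rho}{1+\mu}} .
\]
Since $c=\cos\psi$ with $\pi/4<\psi\le\pi/3$, and
$\vartheta_0^2\ge(2-3\rho)/5$, we have
\begin{equation}\label{eq:ranges}
 \Delta\ge\sqrt3,\qquad\Gamma>1.9,\qquad0<\sqrt3\,s-c\le1,\qquad
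 \max\{t/2,\,3\rho/5\}<\vartheta_0\le t .
\end{equation}
In the $(\xi,\eta)$-plane the lines $\xi+\sqrt3\,\eta=2\vartheta$ and
$s\eta-c\xi=\rho$ meet at the point
\[
 V_3=(\xi_3,\eta_3)=\Bigl(\frac{2s\vartheta-\sqrt3\,\rho}\Delta,\
 \frac{2c\vartheta+\rho}\Delta\Bigr).
\]

\begin{lemma}\label{lem:corner}
If $\vartheta=\vartheta_0$, then $\eta_3^2-\xi_3^2<\rho$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ranges},
\[
 \frac{d}{d\psi}(\eta_3^2-\xi_3^2)=2(\eta_3+\sqrt3\,\xi_3)\frac{d\eta_3}{d\psi}
 =\frac{4(\vartheta\Gamma-\rho)}\Delta\cdot
 \frac{\rho(\sqrt3\,s-c)-2\vartheta}{\Delta^2}<0 .
\]
So we may take $c$ maximal, and then $s^2-c^2=1/N$. Using
$2\vartheta\le\frac53\vartheta^2+\frac35$ we get
\begin{align*}
 \Delta^2(\rho+\xi_3^2-\eta_3^2)
 &=\rho\Delta^2+\frac{4\vartheta^2}N+2\rho^2-4\rho\Gamma\vartheta\\
 &\ge\rho\Delta^2+\frac{4\vartheta^2}N+2\rho^2
 -2\rho\Gamma\Bigl(\frac53\vartheta^2+\frac35\Bigr).
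\end{align*}
As $\vartheta^2=(\mu-\rho)/(1+\mu)$, the last line is a quadratic polynomial in
$\rho$. Rounding its coefficients down gives the following.
\begin{center}
\begin{tabular}{@{}rclll@{}}
\toprule
$N$&$\mu$&$\Delta^2$&$\Gamma$&Lower bound\\\midrule
8&$1$&$3.59346\ldots$&$1.96047\ldots$&$0.25-2.277\rho+5.26\rho^2$\\
11&$5/6$&$3.63396\ldots$&$1.95340\ldots$&$0.165-1.869\rho+5.55\rho^2$\\
15&$3/4$&$3.66153\ldots$&$1.94804\ldots$&$0.1142-1.612\rho+5.71\rho^2$\\
19&$2/3$&$3.67701\ldots$&$1.94480\ldots$&$0.084-1.377\rho+5.88\rho^2$\\\bottomrule
\end{tabular}
\end{center}
All four polynomials have negative discriminant.
\end{proof}

Let $\Omega$ be the set of triples $(\xi,\eta,\sigma)$ with
\[
 \xi\le t,\qquad\eta\ge0,\qquad\xi+\sqrt3\,\eta\le2\vartheta,\qquad
 \sigma\ge\max\{0,\ s\eta-c\xi-\rho\},
\]
and put $\eta_2=(2\vartheta-t)/\sqrt3$.

\begin{lemma}\label{lem:planar}
There is $\vartheta>\vartheta_0$ such that $0<\eta_2<t$, the set $\Omega$
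contains $(t,\eta,0)$ for $0\le\eta\le\eta_2$, and any two points of $\Omega$
satisfy
\[
 G:=\rho+\sigma+\sigma'+\xi\xi'-\eta\eta'\ge0 .
\]
If $G=0$, then $c=t$ and, up to exchanging the two points,
\begin{equation}\label{eq:equality}
 \xi=t,\qquad\sigma=0,\qquad\eta'=0,\qquad\rho+\sigma'+t\xi'=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $w=(\xi,\eta)$ and $w'=(\xi',\eta')$ write $[w,w']=\xi\xi'-\eta\eta'$ and
$\ell(w)=s\eta-c\xi$. Take first $\vartheta=\vartheta_0$, so that
$0<\eta_2\le t/\sqrt3$.

\emph{Step 1: the shape of $\Omega$.} The first three constraints define a planar
region with vertices $V_1=(t,0)$ and $V_2=(t,\eta_2)$ and with unbounded edges in
the directions $r_1=(-1,0)$ and $r_2=(-\sqrt3,1)$. We have
$\ell(V_1),\ell(V_2)\le0<\rho$, $\ell(r_1)=c$ and $\ell(r_2)=\Delta$. So the line
$\ell=\rho$ cuts off a quadrilateral $\Pi$ with vertices $V_1,V_2,V_3$ and
$V_4=(-\rho/c,0)$. Every $(w,\sigma)\in\Omega$ can be written as
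\begin{equation}\label{eq:decomp}
 w=w_0+\lambda_1r_1+\lambda_2r_2,\qquad
 \sigma=\lambda_0+\lambda_1c+\lambda_2\Delta,\qquad w_0\in\Pi,\quad\lambda_i\ge0 .
\end{equation}

\emph{Step 2: the vertices.} Put $G_{ij}=\rho+[V_i,V_j]$. Then
$G_{14}=G_{24}=\rho(1-t/c)\ge0$, and we claim that the other $G_{ij}$ with
$i\le j$ are positive. This is clear for $G_{11},G_{12},G_{22},G_{44}$, and for
$G_{33}$ it is Lemma~\ref{lem:corner}. Next, $G_{34}=\rho(1-\xi_3/c)>0$ because
$\xi_3<t$. Finally, \eqref{eq:ranges} gives
\[
 \sqrt3\,\xi_3-\eta_3=\frac{2\vartheta(\sqrt3\,s-c)-4\rho}\Delta>-\frac{4\rho}{\sqrt3},
\]
so $G_{13}\ge G_{23}\ge\rho+t(\xi_3-\eta_3/\sqrt3)>\rho(1-4t/3)>0$.

\emph{Step 3: the rays.} All $[r_i,r_j]$ are positive. For
$w_0=(\xi,\eta)\in\Pi$,
\begin{gather*}
 c+[r_1,w_0]=c-\xi\ge0,\\
 \Delta+[r_2,w_0]=\Delta-\sqrt3\,\xi-\eta\ge(1+\sqrt3)c-\frac{2\vartheta+2t}{\sqrt3}>0 .
\end{gather*}

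\emph{Step 4: conclusion.} The strict inequalities above persist when
$\vartheta$ is increased slightly, while $G_{14}=G_{24}\ge0$ and $c-\xi\ge0$ hold
for every $\vartheta$. Fix such a $\vartheta>\vartheta_0$.
Substituting~\eqref{eq:decomp} for both points and expanding $w_0,w_0'$ in the
vertices, we express $G$ as a sum of nonnegative terms.

Suppose that $G=0$. By Step~2, $c=t$ and, up to an exchange, $w_0$ lies on the
segment $V_1V_2$ and $w_0'=V_4$. Since $c+[r_1,V_4]>0$, Step~3 then gives
$\lambda_0=\lambda_1=\lambda_2=\lambda_0'=\lambda_2'=0$. This
is~\eqref{eq:equality}.
\end{proof}

\subsection{The partition and the end of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $x=(x_1,x_2,\bar x)$ with $\bar x\in\R^{n-2}$, and let $C_1,\dots,C_k$ be a
covering of $S^{n-3}$ that attains $k=K(n-2,0)$. Call $x$ and $y$ \emph{aligned}
if $\bar x$ and $\bar y$ lie in the same set $\cone C_i$. In that case
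$\ip{\bar x}{\bar y}\ge0$.

Suppose first that $\rho>1/2$. Take three unit vectors $v_j$ at angles $2\pi/3$
in the first coordinate plane and remove the small caps $\ip x{v_j}\ge t+\eps$.
The rest of $X$ projects into a regular triangle of circumradius $2(t+\eps)$.
Aligned points over this triangle satisfy $M\ge\rho-2(t+\eps)^2$. This is
positive for small $\eps$, because $2t^2=1-\rho<\rho$. So $k+3$ sets suffice.

Now let $\rho\le1/2$. Choose coordinates in which the points of
Lemma~\ref{lem:contacts} are $p,q=(c,\pm s,0)$ with $c,s>0$. Since
$2c^2=1+\ip pq$, we have $t\le c\le\sqrt{(N-1)/(2N)}$. Take $\vartheta$ from
Lemma~\ref{lem:planar}. By Lemma~\ref{lem:caps}, the two caps
$x_1\pm\sqrt3\,x_2\ge2\vartheta$ of $X$ are covered by $2K(n-1,\mu)$ small sets.
It remains to cover
\[
 X'=\{x\in X:\ x_1+\sqrt3\,|x_2|\le2\vartheta\}
\]
by $k+1$ small sets. Call $y\in X$ \emph{exceptional} if $c=t$, $y$ lies on the
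first axis, and $M(y,p)=0$. Such a point equals $-\alpha e_1$, where $-\alpha$ is
the negative root of $\rho+(1-\xi^2)/2+t\xi$. So there is at most one.

\emph{Step 1: after a rotation of the sets $C_i$, any two aligned nonexceptional
points $x,y\in X'$ with $x_1,y_1\le t$ satisfy $M(x,y)>0$.} The inequalities
$M(x,p),M(x,q)\ge0$ show that $(x_1,|x_2|,\sigma(x))\in\Omega$, and likewise
for $y$. Hence $M(x,y)\ge G+\ip{\bar x}{\bar y}$, and both terms are nonnegative.
If $c>t$, then $G>0$. Let $c=t$, and put
\[
 F=\{x\in X':x_1=t,\ |x|=1\},\qquad
 B=\{y\in X':y_2=0,\ \rho+\sigma(y)+ty_1=0\}.
\]
By~\eqref{eq:equality}, only pairs in $F\times B$ need attention. For
\emph{every} such pair, aligned or not, $\ip{\bar x}{\bar y}=M(x,y)\ge0$.
Moreover $\bar x\ne0$ on $F$, because $x_1^2+x_2^2<2t^2<1$, and $\bar y\ne0$ for
nonexceptional $y\in B$. Apply Lemma~\ref{lem:rotate} to the directions of these
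vectors $\bar x$ and $\bar y$. After the rotation, $\ip{\bar x}{\bar y}>0$ for
the aligned pairs.

\emph{Step 2: there is no exceptional point.} The compact sets
\[
 Z_i(\eps)=\{x\in X':\ x_1\le t+\eps,\ \bar x\in\cone C_i\}
\]
decrease to the small sets $Z_i(0)$ as $\eps\downarrow0$. So they are all small
for some $\eps>0$. Together with the small cap $x_1\ge t+\eps$ they cover $X'$.

\emph{Step 3: there is an exceptional point $z=-\alpha e_1$.} For $y\in X$,
\[
 0\le\tfrac12\bigl(M(y,p)+M(y,q)\bigr)=\rho+\sigma(y)+ty_1
 \le\rho+\tfrac12(1-y_1^2)+ty_1 .
\]
Hence $y_1>-\alpha$ unless $y=z$. Also $\rho+\sigma(z)=t\alpha$, so $M(x,z)\ge0$
reads $\sigma(x)\ge\alpha(x_1-t)$.

Let $x,y\in X'\setminus\{z\}$ be aligned, with $x_1>t$; then $|x_2|\le\eta_2<t$.
If $y_1>t$ as well, then $\ip xy>0$. If $y_1\le t$, apply
Lemma~\ref{lem:planar} to $(t,|x_2|,0)$ and $(y_1,|y_2|,\sigma(y))$. This gives
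\[
 M(x,y)\ge\sigma(x)+(x_1-t)y_1\ge(x_1-t)(\alpha+y_1)>0 .
\]
With Step~1, we conclude that $M>0$ on all aligned pairs in $X'\setminus\{z\}$.
Thus $X'$ is covered by the $k$ small sets
$\{x\in X':|x-z|\ge\frac12,\ \bar x\in\cone C_i\}$ and the small set
$\{x\in X':|x-z|\le\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The pair $(N,\mu)=(8,1)$ gives $b(n)\le K(n-2,0)+3$ for $4\le n\le8$. Use the
orthants for $n=5,6,7$, and the bound $K(6,0)\le44$ of
Proposition~\ref{prop:half} for $n=8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:middle}: products of coverings}\label{sec:middle}

Apply Proposition~\ref{prop:two} with the smallest admissible $N$. We bound
$K(n-2,0)$ by Proposition~\ref{prop:half} and the product rule. We bound
$K(n-1,\mu)$ by Lemma~\ref{lem:product}, using simplices of dimension at most
$10$, $6$ or $4$ for $\mu=\frac56$, $\frac34$ or $\frac23$, respectively.
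\begin{center}
\begin{tabular}{@{}rcllr@{}}
\toprule
$n$&$\mu$&$K(n-2,0)\le$&$K(n-1,\mu)\le$&$b(n)\le$\\\midrule
9&$5/6$&$78$&$9$&97\\
10&$5/6$&$144$&$10$&165\\
11&$5/6$&$274$&$11$&297\\
12&$3/4$&$532$&$7\cdot6$&617\\
13&$3/4$&$1046$&$7^2$&1145\\
14&$3/4$&$44^2$&$7^2\cdot2$&2133\\
15&$3/4$&$44\cdot78$&$7^2\cdot3$&3727\\
16&$2/3$&$78^2$&$5^3\cdot4$&7085\\
17&$2/3$&$78\cdot144$&$5^4$&12483\\
18&$2/3$&$144^2$&$5^4\cdot2$&23237\\
19&$2/3$&$144\cdot274$&$5^4\cdot3$&43207\\\bottomrule
\end{tabular}
\end{center}
For~\eqref{eq:general} we use Lassak's reduction in the form
$b(n)\le1+K(n-1,0)$~\cite[Proposition~3.3]{T}. It remains to apply the product
rule to $K(8,0)\le144=2^8\cdot\frac9{16}$ and $K(1,0)=2$.\qed

\section{Proof of Theorem~\ref{thm:large}: Gaussian local maxima}\label{sec:large}

Theorem~\ref{thm:large} will follow from the next statement by a greedy argument.

\begin{proposition}\label{prop:indep}
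If $n$ is sufficiently large, then every finite set $V\subset\R^n$ of diameter at
most one has a subset of diameter less than $1-1/n$ with at least
$e^{-0.1484n}|V|$ points.
\end{proposition}

Join two points of $V$ by an edge if their distance is at least $1-1/n$. We have
to find a large independent set. Below, $o(1)$ refers to $n\to\infty$ and is
uniform in $V$ and in the points involved. Logarithms are natural. We use
standard facts on Hermite expansions and the Gaussian Poincar\'e
inequality~\cite{Bogachev}, and on relative entropy~\cite{CT}.

\subsection{A subset close to a sphere}

Let $r(\cdot)$ denote the circumradius, and choose a nonempty $A_0\subset V$ that
maximizes $\log|A_0|-\sqrt n\,r(A_0)^2$. Then $|A_0|\ge e^{-\sqrt n}|V|$. Move
the circumcentre of $A_0$ to $0$ and put $r=r(A_0)$. By maximality, a subset of
$A_0$ with squared circumradius at most $r^2-a$ has at most
$e^{-a\sqrt n}|A_0|$ points. This has two consequences. First,
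\[
 A=\{x\in A_0:\ |x|^2>r^2-n^{-1/2}\}
\]
has at least $|A_0|/2$ points. Second, for $|v|=1$ and $a\ge0$, at most
$e^{-a^2\sqrt n}|A_0|$ points of $A_0$ satisfy $\ip xv\ge a$.

From now on $X$ is a uniform random point of $A$. By the above,
$\E\ip Xv^2\le4/\sqrt n$ for all unit $v$; in particular $|\E X|=o(1)$. If $A$ is
independent, we are done. Otherwise $\frac12-o(1)\le r\le1$. Translate and dilate
$A$, keeping its graph, so that $\E X=0$ and $\E|X|^2=1$. Write the dilation
factor as $\sqrt{2+2\rho}$. Then $\rho\le1+o(1)$. Also $\rho\ge0$, since two
independent copies of $X$ have mean squared distance $2$. We now have
\begin{equation}\label{eq:sphere}
\begin{aligned}
 |x|^2&=1+o(1)&&(x\in A),&\qquad \ip xy&\ge-\rho-o(1)&&(x,y\in\conv A),\\
 \E\ip Xv^2&=o(1)&&(|v|=1),&\qquad \ip xy&=-\rho+o(1)&&(xy\text{ an edge}).
\end{aligned}
\end{equation}

\subsection{Balanced highest neighbours}

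Let $g$ be a centred Gaussian vector with covariance $I/n$, independent of $X$.
Let $N[x]$ consist of $x$ and its neighbours in $A$. For $f\colon A\to\R$ put
\[
 \varphi_x(g)=\max_{y\in N[x]}\bigl(\ip g{y-x}+f(y)-f(x)\bigr)\ge0,\qquad
 J(f)=\E\varphi_X(g).
\]
The maximum is almost surely attained at a single point $Y(x,g)$. We write
$Y=Y(X,g)$.

The function $J$ is continuous, depends only on the differences of $f$ along
edges, and tends to infinity with the largest of them. So it has a minimizer $f$,
which we fix. By dominated convergence,
$\partial J/\partial f(y)=\Prob(Y=y)-\Prob(X=y)$. Therefore \emph{$Y$ is uniform
on $A$}, and
\[
 \omega:=\E\varphi_X(g)=\E\ip gY\in[0,1].
\]
For $\theta\in\R^n$ let $L(\theta)$ be the set of strict local maxima of
$x\mapsto\ip\theta x+f(x)$ on the graph $A$. It is independent. Since
$\Prob(Y=X)=\E|L(g)|/|A|$, we are done unless $\Prob(Y=X)\le1/n$. So we may
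assume that
\begin{equation}\label{eq:XY}
 \E\ip XY=-\rho+o(1).
\end{equation}

\subsection{Two inequalities}

Put $u(g)=\E(Y\mid g)$. This map has mean zero, takes values in $\conv A$, and is
the gradient of the convex function $|A|^{-1}\sum_x\varphi_x$. Let $W_k$ be the
squared $L^2$-norm of its Hermite component of degree $k$, and put
\[
 S=\E|u(g)|^2=\sum_{k\ge1}W_k,\qquad
 C(a)=\E\ip{u(g)}{u(g_a)}=\sum_{k\ge1}W_ka^k .
\]
Here $g_a$ is a copy of $g$ having correlation $a\in[-1,1]$ with $g$. Since
$\E\ip g{u(g)}=\omega$ and $\E|g|^2=1$, we have $W_1\ge\omega^2$.

For $0<\lambda<1$ let $U_\lambda(z)=\E u(\lambda z+\sqrt{1-\lambda^2}\,g)$. This
is the gradient of a smooth convex function, so its Jacobian matrix
$H_\lambda(z)$ is positive semidefinite. Gaussian integration by parts gives
\begin{equation}\label{eq:H}
\begin{gathered}
 \tfrac1n\E\tr H_\lambda(g)=\E\ip g{U_\lambda(g)}=\lambda\omega,\qquad
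 \E|U_\lambda(g)|^2=C(\lambda^2),\\
 \tfrac1n\E\tr\bigl(H_\lambda(g)H_\lambda(g_a)\bigr)=\lambda^2C'(\lambda^2a).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:width}
$\omega^2\le0.361\,S+\rho+o(1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sphere}, $C\ge-\rho-o(1)$. By the last identity in~\eqref{eq:H},
$C'\ge0$ on $(-1,1)$. Hence
\[
 -\rho-o(1)\le C(-0.86)+0.221\,C'(-0.86)=\sum_{k\ge1}a_kW_k,
\]
where $a_k=(-0.86)^{k-1}(0.221k-0.86)$. Here $a_1=0.361-1$ and $a_2<0.36$, while
$a_k<0$ for $k=3$ and for even $k\ge4$. For odd $k\ge5$ the sequence is
log-concave, and its largest term is $a_{11}<0.35$. So the sum is at most
$0.361\,S-W_1$.
\end{proof}

\begin{lemma}\label{lem:swap}
$S\le1-\rho/2+o(1)$.
\end{lemma}

\begin{proof}
Put $h(x)=\E Y(x,g)$ and write $Y(x,g)=h(x)+u(g)+w(x,g)$. As $\E Y=0$, the term
$w$ has mean zero in each variable separately, and
\[
 \E|h(X)|^2+\E|w(X,g)|^2=1-S .
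\]
We make two steps in the graph twice, using the same two Gaussian vectors in
opposite orders. Let $X_1,X_2,g^1,g^2$ be independent copies of $X$ and $g$, and
put
\[
 Z_i=Y(X_i,g^i),\qquad F_1=Y(Z_1,g^2),\qquad F_2=Y(Z_2,g^1).
\]
The point $Z_1$ is uniform on $A$ and independent of $g^2$. Define
\[
 v(g^1)=\E\bigl(h(Z_1)\mid g^1\bigr),\qquad
 \tilde w(g^1,g^2)=\E\bigl(w(Z_1,g^2)\mid g^1,g^2\bigr).
\]
Then $v$ has mean zero, and $\tilde w$ has mean zero in each variable. Given
$g^1$ and $g^2$, the points $F_1,F_2$ are independent, with means
\[
 v(g^1)+u(g^2)+\tilde w(g^1,g^2)\qquad\text{and}\qquad
 v(g^2)+u(g^1)+\tilde w(g^2,g^1).
\]
By~\eqref{eq:sphere}, orthogonality and the Cauchy--Schwarz inequality,
\[
 -\rho-o(1)\le\E\ip{F_1}{F_2}\le2\,\E\ip{v(g^1)}{u(g^1)}+\E|w(X,g)|^2 .
\]
On the other hand $\E|Z_1-u(g^1)|^2=1-S$, so~\eqref{eq:XY} yields
\begin{align*}
 2\,\E\ip{v(g^1)}{u(g^1)}
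 &=2\,\E\ip{h(Z_1)}{Z_1}-2\,\E\ip{h(Z_1)}{Z_1-u(g^1)}\\
 &\le-2\rho+o(1)+\E|h(X)|^2+1-S .
\end{align*}
Together these give $\rho\le2(1-S)+o(1)$.
\end{proof}

The two lemmas give $\omega^2\le0.361+0.8195\rho+o(1)$. Since
$\omega\le(\omega^2+0.71^2)/1.42$, for large $n$ we obtain
\begin{equation}\label{eq:omega}
 \omega\le0.6093+0.5772\rho .
\end{equation}

\subsection{A change of measure}

Fix a small $\eps>0$. Put $\lambda=0.8$, $\kappa=0.2$, $U=U_\lambda$,
$H=H_\lambda$ and
\[
 \theta_x=g-\kappa U(-g)+\tau x,\qquad
 \tau=\frac{\omega+\kappa\rho}{1+\rho}+\eps .
\]
The term $\tau x$ raises $x$ above its neighbours. The term $-\kappa U(-g)$
increases the entropy of $\theta_x$, and it raises no point of $A$ by more than
$\kappa\rho+o(1)$.

\begin{lemma}\label{lem:good}
For large $n$, at least $\eps|A|/6$ points $x\in A$ satisfy
$\Prob(x\in L(\theta_x))=1-o(1)$.
\end{lemma}

\begin{proof}
Since $U(-g)\in\conv A$, \eqref{eq:sphere} shows that every neighbour $y$ of $x$
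satisfies
\begin{align*}
 \ip{\theta_x}{y-x}+f(y)-f(x)
 &\le\varphi_x(g)+\kappa\rho+\kappa\ip{U(-g)}x-\tau(1+\rho)+o(1)\\
 &\le\varphi_x(g)-\omega-\eps+\kappa\ip{U(-g)}x+o(1).
\end{align*}
By Markov's inequality, at least $\eps|A|/5$ points have
$\E\varphi_x(g)\le\omega+\eps/4$. The functions $\varphi_x$ have bounded
Lipschitz constants, so the variance of $\varphi_x(g)$ is $O(1/n)$. Finally
$\E\ip{U(-g)}X^2=o(1)$ by~\eqref{eq:sphere}, so $\E\ip{U(-g)}x^2=o(1)$ for all
but $o(|A|)$ points $x$. For the points with both properties, the right-hand side
above is negative with probability $1-o(1)$.
\end{proof}

Let $\gamma$ be the centred Gaussian measure with covariance $\frac5{3n}I$, and
let $D_x$ be the relative entropy of the law of $\theta_x$ with respect to
$\gamma$.

\begin{lemma}\label{lem:entropy}
$2D_x/n\le0.2966+O(\eps)+o(1)$ for all $x\in A$, with an absolute constant in
$O(\eps)$.
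\end{lemma}

\begin{proof}
The map $z\mapsto z-\kappa U(-z)$ is the gradient of a smooth strongly convex
function. So it is a diffeomorphism of $\R^n$, with Jacobian matrix
$I+\kappa H(-z)$. The change of variables formula gives
\[
 \frac{2D_x}n=\log\frac53-1+\frac35\,\E|\theta_x|^2
 -\frac2n\,\E\log\det\bigl(I+\kappa H(g)\bigr).
\]
By~\eqref{eq:H} and $\E U(g)=0$,
\[
 \E|\theta_x|^2=1+2\kappa\lambda\omega+\kappa^2C(\lambda^2)+\tau^2+o(1).
\]
For $y\ge0$ we have $\log(1+y)\ge0.988y-0.383y^2$. Indeed, the difference
vanishes at $0$ and its derivative has the sign of $0.012-0.222y+0.766y^2$. Its
only interior local minimum is at $y=0.2179\ldots$, where it exceeds
$2\cdot10^{-5}$. Applying this to the eigenvalues of $\kappa H$ and
using~\eqref{eq:H}, we get
\[
 \tfrac1n\E\log\det\bigl(I+\kappa H(g)\bigr)
 \ge0.988\,\kappa\lambda\omega-0.383\,\kappa^2\lambda^2C'(\lambda^2).
\]
Altogether,
\[
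 \frac{2D_x}n\le0.11083+0.6\,\tau^2-0.1241\,\omega
 +0.04\sum_{k\ge1}0.64^k(0.6+0.766k)W_k+o(1).
\]
The numbers $0.04\cdot0.64^k(0.6+0.766k)$ decrease in $k$, and the first is less
than $0.035$. By Lemma~\ref{lem:swap}, $2D_x/n\le\Phi+O(\eps)+o(1)$, where
\[
 \Phi=0.11083+0.6\Bigl(\frac{\omega+0.2\rho}{1+\rho}\Bigr)^2-0.1241\,\omega
 +0.035\Bigl(1-\frac\rho2\Bigr).
\]
This is convex in $\omega$, so it suffices to consider the ends of the range
allowed by~\eqref{eq:omega}. At $\omega=0$ we have $\Phi<0.17$. At
$\omega=0.6093+0.5772\rho$, expanding and rounding the coefficients down gives
\[
 (1+\rho)^2(0.2966-\Phi)\ge0.0036-0.0264\rho+0.042\rho^2+0.089\rho^3 .
\]
Since $\rho^3\ge0.4\rho^2-0.04\rho$ for $\rho\ge0$, the right-hand side is at
least $0.0036-0.03\rho+0.077\rho^2$. This polynomial has negative discriminant,
so $\Phi<0.2966$.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
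Let $E_x=\{\theta:x\in L(\theta)\}$. The data processing inequality for the
partition into $E_x$ and its complement gives
\[
 \Prob(\theta_x\in E_x)\,\log\frac1{\gamma(E_x)}\le D_x+\log2 .
\]
By Lemma~\ref{lem:entropy}, the points of Lemma~\ref{lem:good} therefore satisfy
$\gamma(E_x)\ge e^{-(0.1483+O(\eps)+o(1))n}$. Since
$|A|\ge\frac12e^{-\sqrt n}|V|$,
\[
 \int|L(\theta)|\,d\gamma(\theta)=\sum_{x\in A}\gamma(E_x)
 \ge e^{-(0.1483+O(\eps)+o(1))n}|V| .
\]
If $\eps$ is small enough and $n$ is large, one of the independent sets
$L(\theta)$ has the required size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
In a set of diameter one choose a maximal $\frac1{3n}$-separated subset $V$. By
comparing volumes, $|V|\le(6n+1)^n$. Apply Proposition~\ref{prop:indep}
repeatedly to the points not yet used. This divides $V$ into at most
$1+e^{0.1484n}\,n\log(6n+1)$ classes of diameter less than $1-1/n$. Give each
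point of the original set the class of a nearest point of $V$. The resulting
parts have diameter at most $1-\frac1{3n}$. As $\log1.16=0.14842\ldots$, their
number is less than $1.16^n$ for large $n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{Large dimensions.} The constants in Section~\ref{sec:large} were
chosen so that the final check has one variable. They are not optimized, and we
have not computed the dimension from which Theorem~\ref{thm:large} applies. The
main question is whether $b(n)$ grows exponentially at all. We do not resolve it.

\paragraph{The spherical problem.} For $n\le8$, Proposition~\ref{prop:two} reads
$b(n)\le K(n-2,0)+3$. In dimensions $5$, $6$ and $7$ we used only orthants. A
better estimate of $K(3,0)$, $K(4,0)$ or $K(5,0)$ would lower the corresponding
bound by the same amount.

\paragraph{Small dimensions.} For $n=4$ the same argument gives an analytic proof
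of $b(4)\le7$, which is weaker than the bound $b(4)\le6$
of~\cite{Chalmers,T}. It does not decide whether $b(4)$ equals five or six.

\end{document}
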